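\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
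\newcommand{\fP}{\mathfrak{P}}

\title[Picard rank jumps via the product formula]{Picard rank jumps for K3 surfaces via the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the geometric Picard rank of a K3 surface over a number field increases modulo infinitely many primes. The theorem is due to Shankar--Shankar--Tang--Tayou in the case of potentially good reduction, and to Tayou in general. We apply the product formula to leading coefficients of Borcherds products for the even unimodular lattice of signature $(26,2)$. One elementary estimate on lattices then bounds the contribution of every place, whether archimedean, of good reduction or of bad reduction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $K$ and a K3 surface $X$ over it. A model of $X$ has smooth reduction $X_\fP$ at all but finitely many primes $\fP$ of $K$, and specialization of line bundles gives an inequality $\rho(X)\leq\rho(X_\fP)$ between geometric Picard ranks. Charles \cite{Cha14} raised the question of the size of the set
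\[NL=\{\fP\mid \rho(X)<\rho(X_\fP)\},\]
which can have density zero. The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Tay}}]\label{th:K3}
For every number field $K$ and every K3 surface $X/K$, infinitely many primes belong to $NL$.
\end{theorem}

There is no hypothesis on the reduction type or on the Picard rank. The paper \cite{Tay} also contains a refinement with a prescribed square class, which has applications to abelian varieties, and an analogue over function fields. We do not reprove those results.

\subsection{Earlier work}
After the cases treated by Charles \cite{Cha18} and Shankar--Tang \cite{ST}, Shankar, Shankar, Tang and Tayou \cite{SSTT} proved Theorem \ref{th:K3} when $X$ has potentially good reduction everywhere. Their proof analyzes Bruinier's Green functions and bounds the local terms by the circle method and the geometry of numbers. Tayou \cite{Tay} keeps these estimates and adds a study of the boundary. It uses equations for special divisors in toroidal charts of two types, the boundary multiplicities of Bruinier--Zemel \cite{BZ}, Arakelov theory with singular metrics, and equidistribution on quadrics. For $\rho(X)\geq18$ he refers to \cite{Cha18,ST}. We know of no other proof. For related results on densities and in positive characteristic, see \cite{MST,Hua,JSY}.

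None of the estimates of these papers is used below. Like \cite{SSTT,Tay}, we take as given the Kuga--Satake construction, the Tate conjecture for K3 surfaces, and the work of Howard--Madapusi Pera \cite{HM} on Borcherds products. We need the latter only on the open Shimura variety, although its proof involves compactifications. We also use the uniformization of degenerating abelian varieties and de Jong's alterations.

\subsection{Strategy of the proof}
The plan of comparing a global quantity with its local contributions goes back to Chai--Oort \cite{CO} and Charles \cite{Cha18}. From \cite{SSTT} we take the idea of using the global identity a second time, as a Diophantine bound. Three changes shorten the argument.

First, we embed the primitive cohomology of every K3 surface in the even unimodular lattice of signature $(26,2)$. There each special divisor is, up to a multiple, the divisor of a single Borcherds product. This product may vanish at the point defined by $X$, so we apply the product formula to its leading coefficient. Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS} used this device for complete families over $\C$, and an integral version of it appears in \cite{HM}.

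Second, we sum over all special divisors with a Gaussian weight of width $T$. If $NL$ is finite, we obtain an identity
\[\sum_{v\in S}I_v(T)=[K:\Q]\,T^{28}\log T+O(T^{28}),\]
where $S$ is finite and $I_v(T)\geq0$ measures the small values of a linear form on a lattice of rank at most $28$. The logarithm comes from one application of $\tau\mapsto-1/\tau$. We do not try to bound $I_v(T)$ for all $T$. A linear relation among $29$ vectors shows that there are arbitrarily large scales $T$ at which no value is extremely small. At these scales a one-variable count gives $I_v(T)=O(T^{28})$, a contradiction.

Third, at a finite place we work in a small $p$-adic polydisc of the generic fiber. The special divisors there are hyperplane sections indexed by vectors of a lattice, whatever the reduction type. An inequality of Izumi type replaces the computation of boundary multiplicities.

\subsection{Organization of the paper}
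Section \ref{s:shimura} lists the facts we need on the Shimura variety, and Section \ref{s:borcherds} sets up the product formula. Section \ref{s:main} states four estimates, deduces the theorem, and proves the lattice estimate and the archimedean one. The two estimates at finite places are proved in Section \ref{s:finite}.

\section{The GSpin Shimura variety: integral model and special divisors}\label{s:shimura}

Let $L$ be the even unimodular lattice of signature $(26,2)$, with bilinear form $(\,.\,)$ and quadratic form $Q(\lambda)=(\lambda.\lambda)/2$. Put
\[\D=\{z\in\mathbb{P}(L_\C)\mid (z.z)=0,\ (z.\bar z)<0\}.\]
References for \S\ref{ss:model} and \S\ref{ss:special} are \cite{MP16}, \cite[\S4]{AGHM} and \cite[\S\S6--7]{HM}.

\subsection{The integral model}\label{ss:model}
The GSpin Shimura variety $M$ of $L$ has a smooth model $\cM$ over $\Z$, a Deligne--Mumford stack of relative dimension $26$. It carries the Kuga--Satake abelian scheme $\cA$, which is polarized over $M$. A point of $M$ over a $p$-adic field extends to the ring of integers if its abelian variety has good reduction.

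Let $H$ be the first de Rham homology of $\cA$, with its Gauss--Manin connection. There is a horizontal subbundle $V\subset\End(H)$ of rank $28$, on which $\lambda\circ\lambda=Q(\lambda)$ defines a nondegenerate quadratic form. It has an $\ell$-adic analogue $V_\ell$. The bundle $V$ contains an isotropic line subbundle $\omega$, and the Hodge filtration of $H$ is both the kernel and the image of any local generator of $\omega$.

The orbifold $M(\C)$ is uniformized by $\D$. Over $\D$, the bundle $V$ is constant with fiber $L_\C$, and $\omega$ is the tautological line. In particular the connection induces an isomorphism $T_M\simeq\Hom(\omega,\omega^\perp/\omega)$.

\subsection{Special divisors}\label{ss:special}
For a connected scheme $B\to\cM$, the \emph{special endomorphisms} form a subgroup $L(\cA_B)\subset\End(\cA_B)$. It is a positive definite lattice under $\lambda\circ\lambda=Q(\lambda)$. Whether an endomorphism is special can be tested at one geometric point. The realizations of a special endomorphism lie in $V_\ell$ and in $V$, and the latter is horizontal and orthogonal to $\omega$. Over $M$, special endomorphisms are fixed by the Rosati involution. At a complex point given by $z\in\D$, they form the lattice $L\cap z^\perp$.

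For $m\geq1$, the special endomorphisms with $Q(\lambda)=m$ are classified by a finite unramified morphism $\cZ(m)\to\cM$. It defines an effective Cartier divisor, flat over $\Z$, which we also denote by $\cZ(m)$. In the completed local ring at a geometric point $s$, the deformation locus of a nonzero $\lambda\in L(\cA_s)$ has a single equation $g_\lambda$, and the divisor has equation $\prod_{Q(\lambda)=m}g_\lambda$. The generic fiber $Z(m)$ of the classifying stack is smooth. It is uniformized by the disjoint union of the hyperplane sections $\lambda^\perp\subset\D$ with $\lambda\in L$ and $Q(\lambda)=m$.

\subsection{The point attached to a K3 surface}
We will prove the following statement.

\begin{theorem}\label{th:gspin}
Let $y\in M(K)$ and $N=L(\cA_{y,\overline K})$. There are infinitely many primes $\fP$ of good reduction for $y$ such that $\rk L(\cA_{y,\overline{\F}_\fP})>\rk N$.
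\end{theorem}

\begin{proof}[Proof that Theorem \ref{th:gspin} implies Theorem \ref{th:K3}]
Both statements are insensitive to finite extensions of $K$. Choose a primitive polarization of $X$, of degree $2d$. With the sign of its form reversed, the primitive cohomology lattice is the sum of two hyperbolic planes, two copies of $E_8$ and $\langle2d\rangle$. It embeds in $L$ because $E_8$ represents $2d$, and the orthogonal complement is positive definite of rank $7$.

The Kuga--Satake period map is defined over $\Q$ and is compatible with $\ell$-adic cohomology \cite{MP15}. So after extending $K$ we obtain $y\in M(K)$ with an isomorphism of Galois modules
\[V_{\ell,y}\simeq H^2_{\mathrm{prim}}(X_{\overline K},\Q_\ell(1))\oplus\Q_\ell^7\simeq H^2(X_{\overline K},\Q_\ell(1))\oplus\Q_\ell^6,\]
and likewise for rational Hodge structures. The Lefschetz $(1,1)$ theorem gives $\rk N=\rho(X)+6$. At a good prime $\fP\nmid2\ell$, special endomorphisms of the reduction are fixed by a power of Frobenius. The Tate conjecture \cite[Theorem 1]{MP15} therefore gives $\rk L(\cA_{y,\overline{\F}_\fP})\leq\rho(X_\fP)+6$.
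\end{proof}

From now on $y$ is fixed, and $K$ is large enough for all elements of $N$ to be defined over it. Note that $\rk N\leq26$.

\section{Borcherds products and the product formula}\label{s:borcherds}

\subsection{Borcherds products}
Write $\tau=x+it$ with $t>0$, and $q=e^{2\pi i\tau}$. For each $m\geq1$, multiplying $1/\Delta$ by a suitable polynomial in $j$ gives a weakly holomorphic form of weight $-12$ with integer coefficients
\[f_m=\sum_n c_m(n)q^n=q^{-m}+w_m+O(q).\]
Its product with $E_{14}=1-24\sum\sigma_{13}(n)q^n$ has weight $2$, hence constant term zero. Thus $w_m=24\sigma_{13}(m)=O(m^{13})$.

For $z\in\D$ put $R_z(\lambda)=|(\lambda.z)|^2/|(z.\bar z)|$. On $L\otimes\mathbb{R}$ the form $Q+R_z$ is nonnegative and $Q+2R_z$ is positive definite. The Siegel theta function
\[\Theta_z(\tau)=t\sum_{\lambda\in L}q^{Q(\lambda)}e^{-4\pi tR_z(\lambda)}\]
has weight $12$ under $\mathrm{SL}_2(\Z)$. Let $\cF$ be the part of the standard fundamental domain where $t\leq1$, and let $\beta(a)=\int_1^\infty e^{-as}\,ds/s$. Away from $Z(m)$, the regularized integral of $f_m\Theta_z$ defined by Borcherds \cite{Bor} is
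\begin{equation}\label{eq:Phi}
\Phi_m(z)=\int_{\cF}f_m\Theta_z\,\frac{dx\,dt}{t^2}+\sum_{0\neq\lambda\in L}c_m(-Q(\lambda))\,\beta(4\pi R_z(\lambda)).
\end{equation}
The sum is the integral over $t\geq1$, taken first in $x$, and the regularization removes the term $\lambda=0$. Apart from finitely many terms the sum converges locally uniformly on $\D$, since $c_m(n)$ grows subexponentially in $n$.

\begin{theorem}[{\cite[Theorem A]{HM}}]\label{th:HM}
For each $m\geq1$ there are an integer $k\geq1$ and a section $\Psi_m$ of $\omega^{kw_m}$ over $\cM$ such that
\[\operatorname{div}\Psi_m=k\,\cZ(m),\qquad -2\log\|\Psi_m\|=k\,\Phi_m.\]
Here the metric on $\omega$ is a fixed multiple of $\|z\|^2=|(z.\bar z)|$.
\end{theorem}

\subsection{Leading coefficients}
Fix a generator $\xi$ of the $K$-line $\omega_y$, and extend it to a generator $\tilde\xi$ of $\omega$ on the formal neighborhood of $y$ in $M_K$. For $\lambda\in V_y$, with horizontal extension $\tilde\lambda$, put
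\[\varphi_\lambda=(\tilde\lambda.\tilde\xi),\qquad\text{so that}\quad\varphi_\lambda(y)=(\lambda.\xi).\]
If $0\neq\lambda\in N$, the complex uniformization shows that $\varphi_\lambda$ has nonzero linear term and cuts out the deformation locus of $\lambda$. Hence
\begin{equation}\label{eq:leading}
\Psi_m=\epsilon_m\prod_{\lambda\in N,\ Q(\lambda)=m}\varphi_\lambda^k\cdot\tilde\xi^{\,kw_m}
\end{equation}
for a unit $\epsilon_m$. Its value $\psi_m=\epsilon_m(y)\in K^\times$ does not depend on the extension $\tilde\xi$.

By a \emph{place} $v$ we mean an embedding of $K$ in $\C$ or in some $\overline\Q_p$, each with its usual absolute value. Put $h_v(m)=-\frac1k\log|\psi_m|_v$ for $m\geq1$, and $h_v(m)=0$ for $m\leq0$. The product formula reads
\begin{equation}\label{eq:product}
\sum_v h_v(m)=0.
\end{equation}

\section{The main estimates and proof of the theorem}\label{s:main}

\subsection{Statement of the estimates}
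Implied constants may depend on $y$, $\xi$ and $v$, but never on $m$, $\lambda$, $t$ or $T$. We write $\log^+=\max(\log,0)$.

At an archimedean place $v$, the uniformization identifies $V_y\otimes_v\C$ with $L_\C$. Then $\xi$ spans a point of $\D$ and $N=L\cap\xi^\perp$. For $m\in\Z$ and $t>0$ put
\[i_v(m,t)=\frac12\sum_{\lambda\in L\setminus N,\ Q(\lambda)=m}\beta(4\pi tR_\xi(\lambda)).\]

\begin{proposition}\label{p:arch}
Let $v$ be archimedean. The following series converges absolutely, and as $t\to0$,
\[\sum_{m\in\Z}\bigl(i_v(m,t)-h_v(m)\bigr)e^{-2\pi mt}=\tfrac12\,t^{-14}\log(1/t)+O(t^{-14}).\]
\end{proposition}

\begin{proposition}\label{p:nojump}
With finitely many exceptions, a place $v$ of good reduction at which the rank of the lattice of special endomorphisms does not increase satisfies $h_v(m)=0$ for all $m$.
\end{proposition}

\begin{proposition}\label{p:finite}
Let $v$ be any place above $p$. There is a lattice $\Lambda_v\subset V_y\otimes_v\overline\Q_p$ of rank at most $28$ on which $Q$ is rational and positive definite, and a set $P_v\subset\Lambda_v$ of vectors with $Q(\lambda)\in\Z$ and $(\lambda.\xi)\neq0$, such that for $m\geq1$,
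\[h_v(m)=\sum_{\lambda\in P_v,\ Q(\lambda)=m}\log^+\frac1{|(\lambda.\xi)|}+O\bigl(m^{13}(1+\ord_pm)\bigr).\]
\end{proposition}

The last estimate involves no geometry.

\begin{proposition}\label{p:lattice}
Let $S$ be a finite set and $r\geq1$. For $v\in S$, let $(\Lambda_v,\|\cdot\|)$ be a Euclidean lattice of rank at most $r$, let $\alpha_v$ be an additive map from $\Lambda_v$ to $\C$ or to some $\overline\Q_p$, and let $P_v\subset\Lambda_v\setminus\ker\alpha_v$. Put $T_v=T$ in the complex case, $T_v=1$ in the $p$-adic case, and
\[I_v(T)=\sum_{\lambda\in P_v}e^{-\|\lambda\|^2/T^2}\log^+\frac{T_v}{|\alpha_v(\lambda)|}.\]
If each $I_v(T)$ grows at most polynomially in $T$, then
\[\liminf_{T\to\infty}\ T^{-r}\sum_{v\in S}I_v(T)<\infty.\]
\end{proposition}

\subsection{Proof of Theorem \ref{th:gspin}}
Suppose that the rank increases at only finitely many primes. By Proposition \ref{p:nojump}, there is a finite set $S$ of places, containing the archimedean ones, outside which all $h_v(m)$ vanish.

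We define $I_v$ for $v\in S$ with $\alpha_v(\lambda)=(\lambda.\xi)$, and we set $t=T^{-2}$. For finite $v$, take $\Lambda_v$ and $P_v$ from Proposition \ref{p:finite}, with $\|\lambda\|^2=2\pi Q(\lambda)$. When that proposition is summed against $e^{-2\pi mt}$, the main terms give $I_v(T)$ and the errors give
\[\ll\sum_{j\geq0}\sum_{n\geq1}(p^jn)^{13}e^{-2\pi p^jnt}\ll\sum_{j\geq0}p^{-j}t^{-14}\ll T^{28}.\]
For archimedean $v$, take $\Lambda_v=L$, $P_v=L\setminus N$ and $\|\lambda\|^2=2\pi(Q+2R_\xi)(\lambda)$. Since $e^a\beta(a)=\log^+(1/a)+O(1)$ for all $a>0$, we have
\[\sum_{m\in\Z}i_v(m,t)e^{-2\pi mt}=I_v(T)+O\Bigl(\sum_{\lambda\in L}e^{-\|\lambda\|^2/T^2}\Bigr)=I_v(T)+O(T^{28}).\]

Now add the estimates of Propositions \ref{p:arch} and \ref{p:finite} over $v\in S$. For each $m$ the terms $h_v(m)$ cancel, by \eqref{eq:product}. The series which remain have nonnegative terms, so each of them converges, and
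\[\sum_{v\in S}I_v(T)=[K:\Q]\,T^{28}\log T+O(T^{28}).\]
In particular each $I_v$ grows at most polynomially. The identity then contradicts Proposition \ref{p:lattice} with $r=28$. \qed

\subsection{The lattice estimate}
We prove Proposition \ref{p:lattice}. For $\lambda\in P_v$ put $\delta(\lambda)=\log^+(1/|\alpha_v(\lambda)|)$. Keeping only the term of $\lambda$ in $I_v(T)$, with $T\asymp\|\lambda\|$, shows that $\delta(\lambda)\ll\|\lambda\|^a$ for some $a\geq1$. Put $b=2a+1$. For large $T$, the bound $\|\lambda\|\leq T^2$ then implies $\delta(\lambda)\leq T^b$.

\emph{Choice of a scale.} Call $T$ \emph{good} if $\delta(\lambda)\leq T$ for all $v\in S$ and all $\lambda\in P_v$ with $\|\lambda\|\leq T^2$. We claim that for large $T$, one of the numbers
\[X_j=T^{(b+1)^j},\qquad0\leq j\leq r|S|,\]
is good. Otherwise $r+1$ of them fail at the same $v$. For these indices $j$ we get $\lambda_j\in P_v$ with
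\[\|\lambda_j\|\leq X_j^2,\qquad X_j<\delta(\lambda_j)\leq X_j^b.\]
By Cramer's rule there is a nontrivial relation $\sum n_j\lambda_j=0$ with integers $|n_j|\leq T^C$, where $C$ is independent of $T$. The real or $p$-adic absolute value of a nonzero $n_j$ lies between $T^{-C}$ and $T^C$. Apply $\alpha_v$ to the relation, and let $j$ be the least index with $n_j\neq0$. Then
\[T^{-C}\exp(-X_j^b)\leq|n_j\alpha_v(\lambda_j)|\leq rT^C\exp(-X_j^{b+1}).\]
This is false for large $T$, because $X_j\geq T$. So there are arbitrarily large good $T$.

\emph{Counting.} We may assume $\alpha_v\neq0$. For $0<\eta\leq1$ and $T\geq1$ we claim that
\begin{equation}\label{eq:count}
\sum_{\lambda\in\Lambda_v,\ |\alpha_v(\lambda)|\leq\eta T_v}e^{-\|\lambda\|^2/T^2}\ll T^{r-1}(1+\eta T).
\end{equation}
Choose a basis of $\Lambda_v$ whose first vector is not in $\ker\alpha_v$. In the corresponding coordinates, $\|\lambda\|^2\geq c\sum x_i^2$ with $c>0$. Fix all coordinates except $x_1$. In the complex case, the admissible $x_1$ lie in an interval of length $O(\eta T)$. In the $p$-adic case, two of them differ by an integer of $p$-adic absolute value $O(\eta)$, so they are spaced $\gg1/\eta$ apart. In both cases $\sum_{x_1}e^{-cx_1^2/T^2}\ll1+\eta T$. Summing over the other coordinates proves \eqref{eq:count}.

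Now let $T$ be large and good. The vectors with $\|\lambda\|>T^2$ contribute $\ll\sum\|\lambda\|^ae^{-\|\lambda\|}\ll1$ to $I_v(T)$. For the others, the logarithm is at most $T+\log T\leq2T$. Integrating \eqref{eq:count} with $\eta=e^{-s}$ gives
\[I_v(T)\ll1+\int_0^{2T}T^{r-1}(1+e^{-s}T)\,ds\ll T^r.\]
This proves the proposition. \qed

\subsection{The archimedean estimate}
We prove Proposition \ref{p:arch}. The sums $i_v(m,t)$ are Kudla's Green functions \cite{Kud}, and Ehlen--Sankaran \cite{ES} showed that their differences with the automorphic Green functions are the coefficients of a nonholomorphic modular form. We prove the case we need by solving a $\bar\partial$-equation, as in \cite{BF}. Write $R=R_\xi$ and $\Theta=\Theta_\xi$. Let $r(n)$ be the number of $\lambda\in N$ with $Q(\lambda)=n$, so that $r(n)\ll n^{13}$ for $n\geq1$.

\emph{A modular form of weight $14$.} Let $b_\lambda=\infty$ if $\lambda\neq0$ and $Q(\lambda)\leq0$, and let $b_\lambda=1$ otherwise. Since $Q+2R$ is positive definite, the series
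\[\Xi(\tau)=\sum_{\lambda\in L}q^{Q(\lambda)}\int_t^{b_\lambda}e^{-4\pi sR(\lambda)}\frac{ds}{s}\]
converges to a smooth periodic function, and $\Xi=-\log t+o(1)$ as $t\to\infty$. The operator $\mathsf L=-2it^2\,\partial/\partial\bar\tau$ lowers weights by $2$, and $\mathsf L\Xi=-\Theta$.

Cutting off $\Xi$ inside the region $t>1$ and summing its translates gives a smooth function $G'$ of weight $14$ which equals $\Xi$ for $t\geq2$. Then $\mathsf LG'+\Theta$ has weight $12$ and vanishes near the cusp. It equals $\mathsf LG''$ for some smooth $G''$ of weight $14$ which is holomorphic near the cusp and vanishes there. Indeed, by Dolbeault's theorem and Serre duality (work at level $3$ and average), the obstruction lies in the dual of the space of holomorphic modular forms of weight $-12$, which is zero.

Put $G=G'-G''$. It has weight $14$ and satisfies $\mathsf LG=-\Theta$. So $G-\Xi$ is holomorphic and periodic, and it vanishes at the cusp. The Fourier series of $G$, which converges absolutely, therefore has the form
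\begin{equation}\label{eq:G}
G(\tau)=\sum_{n\in\Z}\bigl(2i_v(n,t)-r(n)\log t-a(n)\bigr)q^n
\end{equation}
with constants $a(n)$ that vanish for $n\leq0$.

\emph{The constants $a(m)$.} The form $f_mG\,d\tau$ is invariant under $\mathrm{SL}_2(\Z)$, and its differential is $f_m\Theta\,t^{-2}dx\wedge dt$. Stokes' theorem gives
\[\int_\cF f_m\Theta\,\frac{dx\,dt}{t^2}=-\int_{-1/2}^{1/2}(f_mG)(x+i)\,dx=a(m)-\sum_{\lambda\in L\setminus N}c_m(-Q(\lambda))\,\beta(4\pi R(\lambda)).\]
Comparing with \eqref{eq:Phi}, we find
\[a(m)=\lim_{z\to\xi}\Bigl(\Phi_m(z)-\sum_{\lambda\in N,\ Q(\lambda)=m}\beta(4\pi R_z(\lambda))\Bigr).\]
For $\lambda$ in this sum, $\beta(4\pi R_z(\lambda))+2\log|\varphi_\lambda(z)|$ tends to a constant independent of $\lambda$ and $m$. Hence Theorem \ref{th:HM} and \eqref{eq:leading} give
\[a(m)=2h_v(m)+O(w_m+r(m))=2h_v(m)+O(m^{13}).\]

\emph{Conclusion.} As $i^{14}=-1$, modularity gives, for $t\to0$,
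\[G(it)=-t^{-14}G(i/t)=t^{-14}\bigl(\log(1/t)+o(1)\bigr).\]
In \eqref{eq:G}, the terms $r(n)\log t$ contribute $O(t^{-13}\log(1/t))$, because $\rk N\leq26$. Replacing $a(m)$ by $2h_v(m)$ changes the sum by $O(t^{-14})$. The proposition follows. \qed

\section{Bounding the contribution from finite places}\label{s:finite}

\subsection{Places without a jump}
We prove Proposition \ref{p:nojump}. After discarding finitely many places, we may assume that $p$ is odd and unramified in $K$, that $y$ extends to a point of $\cM$ over $W=W(\overline\F_p)$, and that $\xi$ generates $\omega$ along it. Let $s$ be the reduction of $y$.

By Serre--Tate and Grothendieck--Messing, an endomorphism of $\cA_s$ lifts to $W$ if and only if its crystalline realization preserves the Hodge filtration. If this holds for a nonzero multiple of an endomorphism, it holds for the endomorphism itself. The equality of ranks therefore implies $L(\cA_s)=N$.

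Write the completed local ring at $s$ as $\sR=W[[z_1,\dots,z_{26}]]$, with $y$ defined by the ideal $I=(z_1,\dots,z_{26})$, and choose $\tilde\xi$ over $\sR$. By Theorem \ref{th:HM},
\begin{equation}\label{eq:integral}
\Psi_m=(\text{unit of }\sR)\cdot\prod_{\lambda\in N,\ Q(\lambda)=m}g_\lambda^k\cdot\tilde\xi^{\,kw_m}.
\end{equation}
Let $0\neq\lambda\in N$. Modulo $I^2$, its horizontal extension $\tilde\lambda$ is defined over $W$. For an ideal $I^2\subset I'\subset I$, deformation theory along the square-zero extension $\sR/I'\to W$ says that $\lambda$ lifts to $\sR/I'$ if and only if $\tilde\lambda$ preserves the Hodge filtration there. This means that $\tilde\xi\circ\tilde\lambda\circ\tilde\xi=\varphi_\lambda\tilde\xi$ vanishes modulo $I'$. So $g_\lambda$ and $\varphi_\lambda$ generate the same $W$-submodule of $I/I^2$, and their linear terms differ by a unit of $W$. Comparing the terms of lowest degree in \eqref{eq:leading} and \eqref{eq:integral} gives $\psi_m\in W^\times$. \qed

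\subsection{Endomorphisms of nearby fibers}
In the rest of the paper, $F$ is a finite extension of $\Q_p$, with ring of integers $\cO$ and uniformizer $\pi$. For good reduction, the next lemma rests on the constancy of crystalline cohomology on a small disc, which Maulik--Poonen \cite{MaP} used to study Picard ranks. We reach the general case through a decomposition due to Raynaud \cite{Ray}.

\begin{lemma}\label{l:nearby}
Let $A$ be a polarized abelian scheme over a smooth $F$-variety, let $H$ be its first de Rham homology, and let $y$ be an $F$-point. Let $U$ be a sufficiently small polydisc around $y$, so that in particular $H|_U$ has a horizontal basis. Transport to $H_y\otimes\overline F$ the Rosati-symmetric endomorphisms of all the fibers $A_z$, $z\in U(\overline F)$. On the additive group they generate, $\tr(\phi^2)$ is rational with bounded denominator, and positive for $\phi\neq0$.
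\end{lemma}

\begin{proof}
We may enlarge $F$ and pass to an \'etale neighborhood of $y$. An isogeny only introduces a bounded denominator, so we may assume that $A$ is principally polarized, with a full level structure of level at least $3$ and prime to $p$. The moduli point of $A_y$ extends to an $\cO$-point of a Faltings--Chai compactification, over which the universal abelian scheme extends to a semi-abelian scheme \cite[IV.6.7]{FC}. After rescaling local coordinates at $y$, the Taylor series of the classifying map has integral coefficients. Thus $A$ is defined over $\sR[1/p]$ and extends to a semi-abelian scheme over $\sR=\cO[[z_1,\dots,z_b]]$. We take $U$ inside the polydisc $|z_i|\leq|p^2|$.

The theory of degenerations \cite[Chapters II--III]{FC}, \cite[\S1]{MP19} attaches to $A$ a polarized $1$-motive $[u:\sY\to J]$ over $\sR[1/p]$. Here $\sY$ is a lattice, $J$ is an extension over $\sR$ of a polarized abelian scheme $B$ by a torus $\sT$, and the composite $\sY\to B$ is defined over $\sR$. We may assume $\sY$ constant and $\sT$ split. The construction is functorial, commutes with duality and with specialization at $z\in U$, and identifies $H$ and its connection with the de Rham realization of the $1$-motive. In the case of good reduction, $\sY$ and $\sT$ are trivial.

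Since $\sR[1/p]^\times=\sR^\times\times\pi^\Z$, we can write uniquely
\[u=u_0\cdot\pi^\mu,\qquad u_0:\sY\to J(\sR),\qquad\mu:\sY\to X_*(\sT).\]
The map $\mu$ is an isogeny of lattices, and the polarization turns it into a positive definite form on $\sY$, the monodromy pairing. The $1$-motive $\mathsf M=[u_0:\sY\to J]$ is defined over $\sR$, and over $\sR[1/p]$ its de Rham realization is again $H$. Indeed, the universal vector extensions for $u$ and $u_0$ are both pulled back from that of $[\sY\to B]$, and the connections agree because $d\log\pi=0$.

Let $\phi$ be an endomorphism of $A_z$, and let $\overline\cO$ be the ring of integers of $\overline F$. Then $\phi$ acts on $\sY$ and on $J_z/\overline\cO$, compatibly with $u$. It preserves the subgroups $J_z(\overline\cO)$ and $\pi^{X_*(\sT)}$, which have trivial intersection. So it commutes with $u_0$ and with $\mu$ separately. Since $z\equiv y\pmod{p^2}$, it reduces to an endomorphism of
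\[\mathsf M_0=\mathsf M_y\otimes\overline\cO/p^2,\]
a $1$-motive which does not depend on $z$. The de Rham realization of a $1$-motive is a crystal for nilpotent divided power thickenings, and its connection is the one defined by this crystal \cite[\S3]{ABV}, \cite{AB}. Hence $\End(\mathsf M_0)$ acts on $H_y\otimes\overline F$, and the reduction of $\phi$ acts as the parallel transport of $\phi$.

Every element of the group in the statement thus comes from some $\phi\in\End(\mathsf M_0)$ which commutes with $\mu$, is symmetric for the monodromy pairing on $\sY$, and is Rosati-symmetric on the geometric special fiber $B_0$ of $B$. Indeed these conditions hold for the generators and are additive. The weight filtration gives
\[\tr(\phi^2)=2\tr(\phi^2\mid\sY)+\tr(\phi^2\mid B_0),\]
and both traces on the right are nonnegative integers. If they vanish, then $\phi$ is zero on $\sY$, $\sT$ and $B_0$, hence on the abelian part of $\mathsf M_0$ by rigidity. An abelian scheme has no nonzero homomorphism to a torus, so $\phi=0$.
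\end{proof}

\subsection{Comparing two absolute values}
The next lemma is a form of Izumi's inequality. The argument by intersection numbers is standard; compare \cite[\S6]{BFJ}.

\begin{lemma}\label{l:izumi}
Let $Y$ be an integral projective $F$-variety of dimension $b\geq1$, and let $\cL$ be a line bundle with a nonzero rational section $s_0$. Let $|\cdot|_1$ and $|\cdot|_2$ be absolute values on $F(Y)$ which extend that of $F$ and whose residue fields have transcendence degree $b$ over $\F_p$. Then
\[\log|s/s_0^w|_1-\log|s/s_0^w|_2=O(w),\]
uniformly for $w\geq1$ and $0\neq s\in H^0(Y,\cL^w)$.
\end{lemma}

\begin{proof}
For each absolute value choose $b$ rational functions with algebraically independent residues. Take the closure of their joint graph in the product of a projective model of $Y$ with $(\mathbb{P}^1_\cO)^{2b}$. By \cite[Theorem 6.5]{dJ}, it has an alteration $\cY$ which is projective and strictly semistable over a finite extension of $\cO$. So $\cY$ is regular, with reduced and connected special fiber $\sum E_i$. Extend the two absolute values to its function field. Their centers have dimension $b$, so each is given by the order of vanishing along some $E_i$.

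Extend the pullback of $\cL$ to $\cY$, and write $\operatorname{div}s=D+\sum a_iE_i$ with $D$ effective and horizontal. It suffices to show that $\max a_i-\min a_i=O(w)$. Fix an ample class $\mathcal H$ and put $c_{ij}=E_i\cdot E_j\cdot\mathcal H^{b-1}$. For $i\neq j$ this number is nonnegative, and it is positive if $E_i$ meets $E_j$. Since $\sum_ic_{ij}=0$ and $D\cdot E_j\cdot\mathcal H^{b-1}\geq0$, we get
\[\sum_{i\neq j}c_{ij}(a_i-a_j)\leq w\,(\cL\cdot E_j\cdot\mathcal H^{b-1}).\]
Thus a bound $a_j\leq\min a_i+O(w)$ implies a bound of the same form for each component meeting $E_j$. We conclude by connectedness.
\end{proof}

\subsection{Arbitrary finite places}
We prove Proposition \ref{p:finite}. Replace $\cM_{\Z_p}$ by a finite \'etale cover of neat level prime to $p$. Choose $F\supset v(K)$ over which $y$ lifts to this cover, and let $M^\circ$ be the connected component of the generic fiber over $F$ containing the lift, still denoted by $y$. Enlarging $F$, complete $\xi$ to a basis of $V_y\otimes F$ in which
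\[Q\Bigl(a\xi+a'\xi'+\sum_{i=1}^{26}z_i\xi_i\Bigr)=aa'+Q_0(z),\qquad Q_0(z)=z_1z_2+\dots+z_{25}z_{26}.\]
Trivialize $V$ near $y$ by analytic horizontal sections. Then $\omega$ has a generator of the form $\tilde\xi=\xi+\sum z_i\xi_i-Q_0(z)\xi'$, and the $z_i$ are analytic coordinates at $y$ by \S\ref{ss:model}. Fix a polydisc $U=\{|z_i|\leq|p^n|\}$ with $n$ large, and let $|\cdot|_U$ be its Gauss norm, which is multiplicative. For $\lambda\in V_y\otimes\overline F$ we have
\begin{equation}\label{eq:phi}
\varphi_\lambda=(\lambda.\xi)+\sum(\lambda.\xi_i)z_i-(\lambda.\xi')Q_0(z).
\end{equation}

\emph{The lattice.} Let $P(m)\subset V_y\otimes\overline F$ be the set of parallel transports of the special endomorphisms with $Q(\lambda)=m$ at all points of $U(\overline F)$. Let $\Lambda_v$ be the group generated by these sets for $m\geq1$, and let $P_v=\bigcup_mP(m)\setminus N$.

On $V_y\otimes\overline F$ we have $\tr(\lambda^2)=\rk(H)\,Q(\lambda)$. By Lemma \ref{l:nearby}, the form $Q$ is positive definite on $\Lambda_v$ and rational with bounded denominator. Vectors of $\Lambda_v$ which are independent over $\Z$ have nonzero Gram determinant, so there are at most $28$ of them. Pairing with a maximal independent family shows that $\Lambda_v$ is finitely generated. It is therefore a lattice of rank at most $28$. The usual bound for the coefficients of a theta series of weight $14$ gives $|P(m)|\ll m^{13}$.

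By \eqref{eq:phi}, the function $\lambda\mapsto|\varphi_\lambda|_U$ is a weighted maximum of the coordinates of $\lambda$. It is bounded on $\Lambda_v$, and $|Q(\lambda)|\ll|\varphi_\lambda|_U^2$. Consequently, for $\lambda\in P(m)$,
\begin{equation}\label{eq:norms}
|(\lambda.\xi)|\ll1,\qquad\log|\varphi_\lambda|_U=O(1+\ord_pm).
\end{equation}

\emph{Factorization of $\Psi_m$.} For $\lambda\neq0$, rescale $\varphi_\lambda$ to have norm $1$. Its reduction, a polynomial in the $z_i/p^n$, either has degree at most $1$ or has a multiple of $Q_0$ as its leading form. The reduction is thus constant or absolutely irreducible. So $\varphi_\lambda$ is a unit or a prime element in the Tate algebra of $U$, over any finite extension of $F$ over which it is defined.

After a finite extension depending on $m$, each connected component of the smooth affinoid $Z(m)\times_MU$ has a rational point. On such a component the universal special endomorphism is horizontal, hence equal to a constant $\lambda\in P(m)$. The component has dimension $25$ and is finite over $\{\varphi_\lambda=0\}$, so it maps onto this irreducible hypersurface. An endomorphism is determined by its de Rham realization. Therefore this map is injective, and distinct components have distinct $\lambda$. It follows that
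\begin{equation}\label{eq:factor}
\Psi_m/\tilde\xi^{\,kw_m}=\epsilon\prod_{\lambda\in P(m)}\varphi_\lambda^k
\end{equation}
with $\epsilon$ a unit on $U$. It also follows that $\lambda\in P(m)$ satisfies $(\lambda.\xi)=0$ if and only if $\lambda\in N$.

\emph{The size of $\Psi_m$.} Let $Y$ be the Baily--Borel compactification of $M^\circ$. It is normal, its boundary has codimension at least $2$, and a fixed power $\omega^c$ extends to a line bundle $\cL$ on it. So $\Psi_m^c$ extends to a section of $\cL^{kw_m}$.

We apply Lemma \ref{l:izumi} with $|\cdot|_1=|\cdot|_U$. Its residue field has transcendence degree $26$: each $z_i$ agrees to first order with an algebraic function, and for $n$ large the two have the same residue after division by $p^n$. For $|\cdot|_2$ we use a component of the special fiber of the integral model of $M^\circ$. This fiber is nonempty, because $M^\circ$ contains CM points and these have potentially good reduction. Since $\cZ(m)$ is flat, $\Psi_m$ generates $\omega^{kw_m}$ at the generic point of that component. The lemma gives
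\begin{equation}\label{eq:size}
\tfrac1k\log|\Psi_m/\tilde\xi^{\,kw_m}|_U=O(w_m)=O(m^{13}).
\end{equation}

\emph{Conclusion.} A unit on a polydisc has constant absolute value, so $|\epsilon(y)|=|\epsilon|_U$. Comparing \eqref{eq:factor} with \eqref{eq:leading}, we obtain
\[h_v(m)=-\tfrac1k\log|\Psi_m/\tilde\xi^{\,kw_m}|_U+\sum_{\lambda\in P(m)}\log|\varphi_\lambda|_U+\sum_{\lambda\in P(m)\setminus N}\log\frac1{|(\lambda.\xi)|}.\]
The first term is $O(m^{13})$ by \eqref{eq:size}. By \eqref{eq:norms} and the bound on $|P(m)|$, the second is $O(m^{13}(1+\ord_pm))$, and replacing $\log$ by $\log^+$ in the third changes it by $O(m^{13})$. This proves Proposition \ref{p:finite} and completes the proof of Theorem \ref{th:K3}. \qed

\end{document}
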